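\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\nl}{\operatorname{nl}}
\newcommand{\dist}{\operatorname{dist}}
\title{There is a growing gap below the covering radius bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that a Boolean function of an even number $m$ of variables whose nonlinearity is within $j\leqslant m/4-\frac32\log_2m$ of the covering radius bound $2^{m-1}-2^{m/2-1}$ differs from a bent function in at most $j^2$ positions. Hence balanced functions, and vectorial functions with $l$ outputs for $m/2<l<m$, miss the bound by more than $m/4-\frac32\log_2m$. For odd $m$, we prove that the difference between the bound and the covering radius of the first-order Reed--Muller code is unbounded. In these three problems, earlier general upper bounds saved only a constant. Both proofs study the Walsh transform modulo powers of two. In even dimension, restrictions to hyperplanes show that a small residue has integral Fourier coefficients, and a moment identity finds a modulus with a small residue. In odd dimension, $2$-adic interpolation shows that a transform with few typical values is nearly periodic modulo a given power of two. This last argument uses published regularity results for nonclassical polynomials.
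\end{abstract}
\maketitle

\section{Introduction}

A \emph{Boolean function} of $m$ variables is a map $f\colon\F_2^m\to\F_2$, regarded also as a binary word of length $2^m$. The affine functions form the \emph{first-order Reed--Muller code} $\RM(1,m)$. The \emph{nonlinearity} $\nl(f)$ is the Hamming distance from $f$ to this code, and its maximum $\rho(m)$ is the \emph{covering radius} of the code. Parseval's identity gives the \emph{covering radius bound}
\[
 \nl(f)\leqslant2^{m-1}-2^{m/2-1}.
\]
We call the difference between the two sides the \emph{defect} of $f$. Functions of defect zero are \emph{bent}; they exist exactly when $m$ is even~\cite{Rothaus76}. A function is \emph{balanced} if its weight is $2^{m-1}$.

How small the defect can be when no bent function is available is a long-standing question on binary linear codes. For odd $m$, Schmidt~\cite{Schmidt19} proved the conjecture of Patterson and Wiedemann~\cite{PW83} that the least defect is $o(2^{m/2})$. In the other direction, the best general estimate known to us is $\rho(m)\leqslant2\lfloor2^{m-2}-2^{m/2-2}\rfloor$, due to Hou~\cite{Hou97}, which saves less than $2$. Three recent papers lower this estimate from $244$ to the exact value $242$ for $m=9$~\cite{HSS26,Li26,WLW26}. For even $m$, balanced functions have defect at least $2$~\cite{SZZ94}, and the exact value $4$ for $m=8$ was found recently~\cite{LXW26}. The theorems below give lower bounds on the defect that grow with $m$.

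\begin{theorem}\label{thm:even}
Let $m$ be even, and let $j$ be a positive integer with
\begin{equation}\label{eq:range}
 4j+6\log_2j+8\leqslant m.
\end{equation}
Every Boolean function of $m$ variables with defect at most $j$ differs from a bent function in at most $j^2$ positions.
\end{theorem}

\begin{theorem}\label{thm:odd}
For every positive integer $j$, there are infinitely many odd $m$ with
\[
 \rho(m)<2^{m-1}-2^{m/2-1}-j.
\]
More precisely, given positive integers $j$ and $a$, this inequality holds for all sufficiently large odd $m$ such that $\dist(2^{m/2+1},2^a\Z)>160j$.
\end{theorem}

Both are nonexistence theorems for linear codes. A binary linear $[2^m,m+2]$ code containing $\RM(1,m)$ is the union of $\RM(1,m)$ and one coset $f+\RM(1,m)$, and its minimum distance is $\nl(f)$. For distances at least $2^{m-1}-2^{m/2-1}-j$, Theorem~\ref{thm:even} excludes all such codes except those obtained by changing a few positions of a bent function. Theorem~\ref{thm:odd} excludes all of them.

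A bent function is far from balanced. Consequently, for even $m$ and balanced $f$,
\begin{equation}\label{eq:consequence}
 \nl(f)<2^{m-1}-2^{m/2-1}-\frac m4+\frac32\log_2m
\end{equation}
(Proposition~\ref{prop:balanced}). The same bound holds for functions $\F_2^m\to\F_2^l$ with $l>m/2$ (Proposition~\ref{prop:vectorial}). Nyberg~\cite{Nyberg91} proved that these cannot attain the covering radius bound, and finding a better bound for them is one of the open problems listed by Carlet~\cite{Carlet15}.

The true size of the gaps remains open. Dobbertin's conjecture~\cite{Dobbertin95} predicts a least defect of order $2^{m/4}$ for balanced functions, far beyond~\eqref{eq:consequence}. Theorem~\ref{thm:odd} gives no rate of growth, and it omits the values of $m$ that correspond to long runs in the binary expansion of $\sqrt2$.

\subsection*{Proof outline}
The \emph{Walsh transform} $X(x):=\sum_y(-1)^{f(y)+x\cdot y}$ is an integer combination of characters. A small defect forces $\lvert X(x)\rvert$ to be close to $2^{m/2}$ for most $x$, although $X(x)$ may be much smaller at some points.

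For even $m$, let $Z_L$ be a residue of least absolute value of $X/2$ modulo a power $L$ of two. If the mean square of $Z_L$ is less than $L/2$, then $Z_L$ is itself an integer combination of characters (Lemma~\ref{lem:round}). Subtracting $2Z_L$ from $X$ then leaves the Walsh transform of a bent function. The mean squares, each divided by its modulus, have a sum not much larger than the defect (Lemma~\ref{lem:scales}). Since about $m/2$ moduli are available, one of them is suitable.

For odd $m$, the function $X/2^A$ modulo $1$ is a nonclassical polynomial. We write it in terms of equidistributed polynomials and vary their values along an arithmetic progression. Along such a progression, $X$ agrees modulo $2^A$ with a $2$-adically integral polynomial in twice the parameter, so it cannot repeat a value often unless it is constant modulo $2^a$ (Lemma~\ref{lem:interpolation}). It follows that $X$ is nearly periodic modulo $2^a$ (Proposition~\ref{prop:few}). Some value near $2^{m/2}$ is then congruent to some value near $-2^{m/2}$, which the hypothesis forbids.

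Our starting point is the exclusion of a binary $[65,9,29]$ code by Tang and Fan~\cite{TF26}, who treat two binary digits of the weight as low-degree polynomials and restrict them to affine subspaces. The polarization of weights goes back to Ward~\cite{Ward90}. The recursion over hyperplanes in Lemma~\ref{lem:round} has precedents in the testing of Reed--Muller codes~\cite{BKSSZ10} and the decoding of Barnes--Wall lattices~\cite{MN08}, and its last step uses integrality in the manner of Bose and Bush~\cite{BB52}. Reducing a polynomial to a function of one counting variable is an idea of Alon and Beigel~\cite{AB01}. The proof of Theorem~\ref{thm:even} is self-contained; that of Theorem~\ref{thm:odd} relies on the results of~\cite{BFHHL13,TZ12} stated in Section~\ref{sec:cited}.

\section{Cited results and the character lattice}\label{sec:cited}

Let $V:=\F_2^m$, and write $\E$ for the average over $V$. Put $\chi_y(x):=(-1)^{x\cdot y}$ and $\widehat Z(y):=\E Z\chi_y$. The \emph{character lattice} $\Lambda(V)$ is the set of integer combinations of the $\chi_y$. Thus $Z\in\Lambda(V)$ exactly when every $\widehat Z(y)$ is an integer. The lattice is invariant under invertible affine substitutions, so $\Lambda(U)$ is defined for every affine subspace $U$, and restriction maps $\Lambda(V)$ into $\Lambda(U)$. If $L$ is a power of two, then
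\begin{equation}\label{eq:small}
 \text{every function }U\to L\Z\text{ lies in }\Lambda(U)\text{ when }\lvert U\rvert\leqslant L.
\end{equation}
The Walsh transform $X=\sum_y(-1)^{f(y)}\chi_y$ of a Boolean function $f$ belongs to $\Lambda(V)$ and satisfies
\begin{equation}\label{eq:parseval}
 \nl(f)=2^{m-1}-\tfrac12\max_x\lvert X(x)\rvert,\qquad \E X^2=2^m.
\end{equation}

The rest of this section is needed only in odd dimension. For $P\colon V\to\mathbb{R}/\Z$, let $D_hP(x):=P(x+h)-P(x)$. One calls $P$ a \emph{nonclassical polynomial} of \emph{degree} at most $d$ if all its $(d+1)$-fold derivatives vanish. If $P(0)=0$, its \emph{depth} is the least $k\geqslant0$ with $2^{k+1}P=0$. Representing coordinates by $0$ and $1$, every such map has a unique expansion $P=\sum_{I\subseteq\{1,\ldots,m\}}c_I\prod_{i\in I}x_i$ with $c_I\in\mathbb{R}/\Z$. By Tao and Ziegler~\cite[Lemma~1.7]{TZ12},
\begin{equation}\label{eq:monomials}
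 \deg P\leqslant d\quad\Longleftrightarrow\quad
 2^{\max(d+1-\lvert I\rvert,\,0)}c_I=0\ \text{ for every }I\ne\varnothing.
\end{equation}
In particular, if $P\ne0$ vanishes at $0$ and has degree $d$ and depth $k$, then $d\geqslant k+1$ and $\deg(2^kP)\leqslant d-k$. Since $D_h\chi_y$ is either $0$ or $-2\chi_y$, we also have
\begin{equation}\label{eq:degree}
 \deg\bigl(X/2^A\bmod1\bigr)\leqslant A-1\qquad(X\in\Lambda(V),\ A\geqslant1).
\end{equation}

We use the following theorem of Bhattacharyya, Fischer, Hatami, Hatami, and Lovett.

\begin{theorem}\label{thm:regularity}
For every $d\geqslant1$ there is $\kappa_0(d)$ with the following property. Every $P\colon V\to\mathbb{R}/\Z$ of degree at most $d$ can be written as $P=\Gamma(P_1,\ldots,P_C)$ with $C\leqslant\kappa_0(d)$. Here $P_i$ is a nonzero polynomial vanishing at $0$, of degree $d_i\leqslant d$ and depth $k_i$, and $\Gamma$ is a function on the group $G:=\prod_i(2^{-k_i-1}\Z/\Z)$. Moreover:
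\begin{enumerate}
\item[(a)] each element of $G$ is the value of $(P_1,\ldots,P_C)$ on a proportion of $V$ between $2/(3\lvert G\rvert)$ and $4/(3\lvert G\rvert)$;
\item[(b)] if each $Q_i\colon V\to\mathbb{R}/\Z$ vanishes at $0$ and has degree at most $d_i$ and depth at most $k_i$, then $\Gamma(Q_1,\ldots,Q_C)$ has degree at most $d$.
\end{enumerate}
\end{theorem}

The representation is given by the polynomial regularity lemma~\cite[Lemma~2.18]{BFHHL13}, which allows the rank of the family $(P_i)$ to exceed any prescribed function of $C$. For sufficiently large rank, (a) is~\cite[Lemma~3.2]{BFHHL13} and (b) is~\cite[Theorem~4.1]{BFHHL13}.

\section{Integrality from affine restrictions}\label{sec:round}

We first show that reduction modulo a power of two preserves the character lattice when the residue is small on average.

\begin{lemma}\label{lem:round}
Let $L\geqslant2$ be a power of two. Suppose that $Z\colon V\to\Z$ is pointwise congruent modulo $L$ to an element of $\Lambda(V)$, and that
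\[
 \max_x\lvert Z(x)\rvert\leqslant L/2,\qquad \E Z^2<L/2.
\]
Then $Z\in\Lambda(V)$.
\end{lemma}
\begin{proof}
We use induction on the dimension. Put $N:=\lvert V\rvert$. For $N\leqslant L$, the claim follows from~\eqref{eq:small}, so assume that $N\geqslant2L$.

For each $\eta\ne0$, there is a sign $\varepsilon_\eta$ such that the mean of $Z^2$ on the hyperplane $H_\eta:=\{\chi_\eta=\varepsilon_\eta\}$ is less than $L/2$. By induction, $Z|_{H_\eta}\in\Lambda(H_\eta)$. Taking the mean of $Z\chi_y$ on $H_\eta$ gives
\begin{equation}\label{eq:pairs}
 \widehat Z(y)+\varepsilon_\eta\widehat Z(y+\eta)\in\Z\qquad(y\in V).
\end{equation}
All Fourier coefficients of $Z$ therefore have the same distance $\gamma$ from $\Z$. By Parseval's identity, $N\gamma^2\leqslant\E Z^2<N/4$, so $\gamma<1/2$.

Let $z(y)$ be the integer nearest to $\widehat Z(y)$, and set
\[
 Y:=\sum_yz(y)\chi_y,\qquad D:=Y-Z.
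\]
Every Fourier coefficient of $D$ has absolute value $\gamma$. By~\eqref{eq:pairs}, the number $\widehat D(y)+\varepsilon_\eta\widehat D(y+\eta)$ is an integer. Its absolute value is less than $1$, so it is zero. Hence $D$ vanishes on every $H_\eta$. Given two distinct points, some $H_\eta$ contains one of them. Thus $D$ is supported on at most one point.

Suppose that $u:=D(x_0)\ne0$. Changing the sign of $Z$ if necessary, we have $u=N\gamma>0$. Choose an affine subspace $U$ of size $L$ through $x_0$. Since $D$ is congruent modulo $L$ to an element of $\Lambda(V)$, its restriction lies in $\Lambda(U)$ by~\eqref{eq:small}. Its mean $u/L$ on $U$ is then an integer. Consequently $u\geqslant L$, and $v:=Y(x_0)=Z(x_0)+u\geqslant L/2$. As the $z(y)$ are integers,
\[
 v\leqslant\sum_yz(y)^2=\E Y^2=\E Z^2+\frac{v^2-(v-u)^2}{N}=\E Z^2+\gamma(2v-u).
\]
It follows that
\[
 \E Z^2\geqslant(1-2\gamma)v+\gamma u\geqslant(1-2\gamma)\frac L2+\gamma L=\frac L2,
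\]
a contradiction. Therefore $Z=Y\in\Lambda(V)$.
\end{proof}

The lemma also applies to the weight function $w$ of any binary linear code, because $2w$ lies in the character lattice of the message space. Let $\Delta$ be a power of two, and suppose that $\dist(w,\Delta\Z)^2$ has mean less than $\Delta/4$. Taking $L=2\Delta$ shows that all weights become multiples of $\Delta$ after adjoining fewer than $\Delta$ coordinates, some of which may be counted negatively.

\section{Moment identities in even dimension}\label{sec:even}

Assume that $m$ is even, that~\eqref{eq:range} holds, and that $f$ has defect at most $j$. Put
\[
 s:=2^{m/2-1},\qquad W:=X/2=2^{m-1}\mathbf{1}_{\{0\}}-\sum_{y:f(y)=1}\chi_y.
\]
Thus $W$ is integer-valued and congruent modulo $s$ to an element of $\Lambda(V)$. By~\eqref{eq:parseval} and~\eqref{eq:range},
\begin{equation}\label{eq:W}
 \max_x\lvert W(x)\rvert\leqslant s+j,\qquad \E W^2=s^2,\qquad
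 s\geqslant8\cdot4^jj^3>4j^5.
\end{equation}
For a divisor $L$ of $s$, let $Z_L(x)$ be a residue of $W(x)$ modulo $L$ of least absolute value.

\begin{lemma}\label{lem:scales}
There is a power of two $L$ with $4j^2<L\leqslant s/j$ and $\E Z_L^2<L/2$.
\end{lemma}
\begin{proof}
For an integer $y$ and a power of two $L$, let $\phi_L(y):=r(L-r)/L$, where $r$ is the residue of $y$ in $[0,L)$. If $L\geqslant2$ and $u=\dist(y,L\Z)$, then $\phi_L(y)=u-u^2/L$ and $\phi_{L/2}(y)=u-2u^2/L$. Since $\phi_1=0$, telescoping gives
\begin{equation}\label{eq:telescope}
 \sum_{L=2,4,\ldots,2s}\frac{\dist(y,L\Z)^2}{L}=\frac{y(2s-y)}{2s}\qquad(0\leqslant y\leqslant s).
\end{equation}

Let $\mathcal{L}$ be the set of powers of two in $(4j^2,s/j]$. Their exponents are the integers in a half-open interval of length $m/2-3-3\log_2j$, so $\lvert\mathcal{L}\rvert\geqslant2j+1$ by~\eqref{eq:range}. Summing a geometric series gives $\sum_{L\in\mathcal{L}}1/L<1/(2j^2)-1/s$.

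At a point where $\lvert W\rvert\leqslant s$, apply~\eqref{eq:telescope} with $y=s-\lvert W\rvert$. At any other point, $\lvert Z_L\rvert\leqslant j$. In both cases
\[
 \sum_{L\in\mathcal{L}}\frac{Z_L^2}{L}\leqslant\frac{(s^2-W^2)_+}{2s}+\frac12-\frac{j^2}{s},
\]
where $t_+:=\max(t,0)$. By~\eqref{eq:W}, we have $\E(s^2-W^2)_+=\E(W^2-s^2)_+\leqslant2sj+j^2$. Hence
\[
 \sum_{L\in\mathcal{L}}\frac{\E Z_L^2}{L}<j+\frac12\leqslant\frac{\lvert\mathcal{L}\rvert}{2},
\]
and some term is less than $1/2$.
\end{proof}

Fix such an $L$, and write $Z:=Z_L$. Lemma~\ref{lem:round} gives $Z=\sum_yz(y)\chi_y$ with integers $z(y)$.

\begin{lemma}\label{lem:bent}
There is a bent function $b$ with $(-1)^{b}=(-1)^{f}-2z$. It differs from $f$ in exactly $d:=\E Z^2$ positions, and $d<s/(2j)$.
\end{lemma}
\begin{proof}
The value of $W_0:=W-Z$ at each point is a multiple of $L$ nearest to $W$. Since $L$ divides $s$ and $\lvert W\rvert\leqslant s+j<s+L/2$, we have $\lvert W_0\rvert\leqslant s$. The Fourier coefficients of $2W_0$ are the $2^m$ odd integers $(-1)^{f(y)}-2z(y)$. Therefore
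\[
 2^m\leqslant\sum_y\bigl((-1)^{f(y)}-2z(y)\bigr)^2=4\,\E W_0^2\leqslant4s^2=2^m.
\]
Equality holds throughout. All these odd integers are $\pm1$, and $\lvert W_0\rvert=s$ everywhere, so $2W_0$ is the Walsh transform of a bent function $b$. We have $z(y)=\pm1$ where $b$ differs from $f$, and $z(y)=0$ elsewhere. Thus the distance is $\sum_yz(y)^2=\E Z^2<L/2\leqslant s/(2j)$.
\end{proof}

It remains to prove that $d\leqslant j^2$; we may assume that $d>0$. The function $F:=W_0/s$ takes the values $\pm1$, and all its Fourier coefficients are $\pm1/(2s)$. Put $K:=FZ$. Then $s+K=FW$, so $K\leqslant j$ everywhere. The first three moments of $K$ satisfy
\[
 \E K=-\frac d{2s},\qquad \E K^2=d,\qquad \lvert\E K^3\rvert\leqslant\frac{d^3}{2s}.
\]
The first identity follows from $\E(s+K)^2=s^2$. The estimate holds because $K^3=FZ^3$ and $Z^3$ is a signed sum of $d^3$ characters. Averaging a nonnegative cubic polynomial in $K$ now gives
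\[
 0\leqslant\E\,(j-K)\Bigl(K+\frac dj\Bigr)^2
 =\frac{d^2}{j}+\Bigl(2d-\frac{d^2}{j^2}\Bigr)\E K+\Bigl(j-\frac{2d}j\Bigr)d-\E K^3
 \leqslant jd-\frac{d^2}{j}+\frac{d^3}{s}.
\]
Hence $d-j^2\leqslant jd^2/s$. Since $d<s/(2j)$, this implies $d<2j^2$. Substituting again and using~\eqref{eq:W} gives $d-j^2<4j^5/s<1$. Thus $d\leqslant j^2$, and Theorem~\ref{thm:even} is proved.

\section{The odd-dimensional case}\label{sec:odd}

For odd $m$, the number $2^{m/2}$ is not an integer, and the residues of $X$ need not be small. We use instead that $X$ takes boundedly many values on most of $V$.

\begin{lemma}\label{lem:interpolation}
Let $1\leqslant a\leqslant\ell$, and let $\varphi(u)=\sum_{i=0}^{\ell}c_i\binom ui$, where $c_i$ is an integer divisible by $4^i$. If $\varphi(u)\equiv c\pmod{4^\ell}$ for $a$ distinct values $u\in\{0,\ldots,\ell\}$, then $\varphi(u)\equiv c\pmod{2^a}$ for every integer $u$.
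\end{lemma}
\begin{proof}
Let $\Z_{(2)}$ be the ring of rationals with odd denominator. Since $i!$ is not divisible by $2^{i+1}$, the identity
\[
 c_i\binom ui=\frac{c_i}{2^i\,i!}\prod_{r=0}^{i-1}(2u-2r)
\]
shows that $\varphi(u)=p(2u)$ for some $p\in\Z_{(2)}[T]$. Let $u_1,\ldots,u_a$ be the given values. Divide $p-c$ by the monic polynomial $\prod_i(T-2u_i)$, and express the remainder by Lagrange interpolation. For some $q\in\Z_{(2)}[T]$, this gives
\[
 \varphi(u)-c=q(2u)\prod_{i=1}^a(2u-2u_i)+\sum_{i=1}^a\bigl(\varphi(u_i)-c\bigr)\prod_{r\ne i}\frac{u-u_r}{u_i-u_r}.
\]
The first term lies in $2^a\Z_{(2)}$. The denominator $\prod_{r\ne i}(u_i-u_r)$ divides $u_i!\,(\ell-u_i)!$, and hence $\ell!$. Each term of the sum therefore lies in $2^{\ell}\Z_{(2)}$.
\end{proof}

\begin{proposition}\label{prop:few}
For all positive integers $R$ and $a$ there is $\kappa$, independent of $m$, with the following property. Suppose that $X\in\Lambda(V)$ takes values in a set $\mathcal{S}$ of at most $R$ integers on at least $19/20$ of $V$. Then there is a subspace $H\leq V$ of codimension at most $\kappa$ such that, for uniform independent $x\in V$ and $h\in H$,
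\[
 \Pr\bigl[X(x+h)\not\equiv X(x)\pmod{2^a}\bigr]\leqslant\frac4{15}.
\]
\end{proposition}
\begin{proof}
Put $\ell:=2Ra$, $A:=2\ell$, and $\kappa:=\max(2\ell,\kappa_0(A-1))$. If $m\leqslant2\ell$, take $H=0$. Otherwise, by~\eqref{eq:degree}, Theorem~\ref{thm:regularity} applies to $X/2^A\bmod1$ with $d=A-1$. Write $\mathbf{P}:=(P_1,\ldots,P_C)$. This map is onto $G$ by (a), so $2^A\Gamma$ may be regarded as a function $G\to\Z/2^A\Z$. Define
\[
 G_0:=\{g\in G:2^{k_i}g_i=0\text{ whenever }d_i=k_i+1\}.
\]
If $d_i=k_i+1$, then $2^{k_i}P_i$ has degree at most one and vanishes at $0$, so it is additive. Hence $x\mapsto\mathbf{P}(x)+G_0$ is a homomorphism from $V$ onto $G/G_0$. Let $H$ be its kernel. Then $[V:H]=[G:G_0]\leqslant2^\kappa$.

Fix $\alpha\in G$ and $g\in G_0$. For $0\leqslant u\leqslant\ell$, choose an integer $\varphi(u)$ representing $2^A\Gamma(\alpha+ug)$. Write $\varphi(u)=\sum_{i=0}^\ell c_i\binom ui$ with integers $c_i$. We claim that $4^i$ divides $c_i$. Name $2\ell+1$ of the coordinates $x_0,x_1,y_1,\ldots,x_\ell,y_\ell$, and set
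\[
 \sigma:=\sum_{r=1}^{\ell}x_ry_r\in\{0,\ldots,\ell\},\qquad Q_i:=x_0\alpha_i+\sigma g_i.
\]
Each $Q_i$ vanishes at $0$ and has depth at most $k_i$. By~\eqref{eq:monomials}, the term $x_0\alpha_i$ has degree at most $k_i+1$. The term $\sigma g_i$ has degree at most $k_i+2$, and at most $k_i+1$ if $2^{k_i}g_i=0$. The definition of $G_0$ thus ensures that $\deg Q_i\leqslant d_i$. Apply (b) and restrict to $x_0=1$. We find that $\varphi(\sigma)/2^A\bmod1$ has degree at most $A-1$. Since
\[
 \binom{\sigma}{i}=\sum_{\lvert I\rvert=i}\ \prod_{r\in I}x_ry_r,
\]
its coefficient at $x_1y_1\cdots x_iy_i$ is $c_i/2^A$. For $1\leqslant i\leqslant\ell$, equation~\eqref{eq:monomials} gives $2^{A-2i}c_i/2^A\in\Z$, proving the claim.

Call $\alpha\in G$ \emph{bad} if $2^A\Gamma(\alpha)$ is not the residue of an element of $\mathcal{S}$. By (a), at most $3/40$ of the elements of $G$ are bad. Now choose $\alpha\in G$ and $g\in G_0$ uniformly and independently. Each $\alpha+ug$ is uniform in $G$. By Markov's inequality, with probability at least $17/20$, fewer than half of the indices $u\in\{0,\ldots,\ell\}$ give bad elements. In that event more than $Ra$ indices remain, and $\varphi$ takes the same value modulo $2^A=4^\ell$ at $a$ of them. Lemma~\ref{lem:interpolation} then gives $\varphi(0)\equiv\varphi(1)\pmod{2^a}$. Therefore
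\begin{equation}\label{eq:atoms}
 \Pr\bigl[2^A\Gamma(\alpha+g)\not\equiv2^A\Gamma(\alpha)\pmod{2^a}\bigr]\leqslant\frac3{20}.
\end{equation}

Finally, $x+x'\in H$ exactly when $\mathbf{P}(x')-\mathbf{P}(x)\in G_0$. For fixed $\alpha\in G$ and $g\in G_0$, part (a) yields
\[
 \Pr\bigl[\mathbf{P}(x)=\alpha,\ \mathbf{P}(x+h)=\alpha+g\bigr]
 \leqslant[V:H]\Bigl(\frac4{3\lvert G\rvert}\Bigr)^2=\frac{16}{9\lvert G\rvert\lvert G_0\rvert}.
\]
With~\eqref{eq:atoms}, this bounds the required probability by $(16/9)(3/20)=4/15$.
\end{proof}

We now prove Theorem~\ref{thm:odd}. Fix $j$ and $a$, and suppose that $f$ has defect at most $j$. Put $T:=2^{m/2}+2j$. By~\eqref{eq:parseval}, we have $\lvert X\rvert\leqslant T$ and
\begin{equation}\label{eq:mean}
 \E\bigl(T-\lvert X\rvert\bigr)\leqslant\frac{\E(T^2-X^2)}{T}\leqslant4j.
\end{equation}
Let $\mathcal{S}$ be the set of integers whose absolute value lies in $[T-80j,T]$. It has at most $160j+2$ elements, and $X(x)\in\mathcal{S}$ on at least $19/20$ of $V$. Proposition~\ref{prop:few} supplies a subspace $H$ of codimension at most $\kappa$, where $\kappa$ depends only on $j$ and $a$.

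Let $F(x)$ be the sign of $X(x)$, with $F(x)=1$ if $X(x)=0$. The Fourier coefficients of $X$ are $\pm1$, and $\E\lvert F-X/T\rvert\leqslant4j/T$ by~\eqref{eq:mean}. Hence $\lvert\widehat F(y)\rvert\leqslant(4j+1)/T$ for all $y$. For uniform $x\in V$ and $h\in H$, it follows that
\[
 \Pr\bigl[F(x+h)\ne F(x)\bigr]=\frac12-\frac12\sum_{y\in H^\perp}\widehat F(y)^2
 \geqslant\frac12-\frac{2^{\kappa}(4j+1)^2}{2^{m+1}}.
\]
For large $m$, this exceeds $4/15+2/20$. Thus $X$ has two values in $\mathcal{S}$ that have opposite signs and are congruent modulo $2^a$. Their difference is a multiple of $2^a$ in $[2T-160j,2T]$. Consequently $\dist(2^{m/2+1},2^a\Z)\leqslant160j$, which proves the second assertion of the theorem.

For the first assertion, choose $a$ with $2^a>640j$. Doubling a real number at distance less than $1/4$ from $\Z$ doubles that distance. Since $\sqrt2$ is irrational, there are infinitely many $i\geqslant0$ with $\dist(2^i\sqrt2,\Z)\geqslant1/4$. For each of them, $m:=2(i+a)-1$ satisfies $\dist(2^{m/2+1},2^a\Z)\geqslant2^a/4>160j$. This completes the proof of Theorem~\ref{thm:odd}.

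If $\sqrt2$ is normal in base two, the odd $m$ that fail the distance condition have relative density at most $320j/2^a$. Since $a$ is arbitrary, the inequality of Theorem~\ref{thm:odd} then holds for almost all odd $m$.

\section{Consequences for balanced and vectorial functions}\label{sec:consequences}

Let $m$ be even. Bent functions of $m\geqslant4$ variables have algebraic degree at most $m/2$~\cite{Rothaus76}, and a nonzero Boolean function of that degree has weight at least $2^{m/2}$. Under~\eqref{eq:range} we have $3j^2<2^{m/2}$, so the bent function in Theorem~\ref{thm:even} is unique.

The distance $j^2$ in that theorem is best possible when $j=2^i$. Start with the bent function $x_1x_2+\cdots+x_{m-1}x_m$, and change its values on the span of the first $2i$ basis vectors. Every Walsh value changes by $\pm2j$. The new function has defect at most $j$, and its distance from the nearest bent function is $j^2$.

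\begin{proposition}\label{prop:balanced}
If $j$ satisfies~\eqref{eq:range}, then every Boolean function whose Walsh transform has a zero has defect greater than $j$. In particular, every balanced function satisfies~\eqref{eq:consequence}.
\end{proposition}
\begin{proof}
Changing $j^2$ values of a bent function leaves every Walsh value at least $2^{m/2}-2j^2>0$ in absolute value. Theorem~\ref{thm:even} therefore gives the first assertion. A balanced function has $X(0)=0$. If $m/4-\frac32\log_2m<0$, then~\eqref{eq:consequence} follows from the covering radius bound. Otherwise take $j:=\lfloor m/4-\frac32\log_2m\rfloor+1$. Then $1\leqslant j\leqslant m/4$, and
\[
 4j+6\log_2j+8\leqslant(m-6\log_2m+4)+(6\log_2m-12)+8=m.\qedhere
\]
\end{proof}

The choice $j=2$ improves the bound of~\cite{SZZ94} for every even $m\geqslant22$.

The \emph{components} of a function $\Phi\colon\F_2^m\to\F_2^l$ are the Boolean functions $c\cdot\Phi$ with $c\ne0$, and $\nl(\Phi)$ is the least of their nonlinearities. The function is \emph{vectorial bent} if all its components are bent. Nyberg~\cite{Nyberg91} proved that this requires $l\leqslant m/2$.

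\begin{proposition}\label{prop:vectorial}
Suppose that $j$ satisfies~\eqref{eq:range} and that $\nl(\Phi)\geqslant2^{m-1}-2^{m/2-1}-j$. Then $\Phi$ differs from a vectorial bent function in fewer than $2j^2$ positions, and hence $l\leqslant m/2$. In particular, if $l>m/2$, then
\[
 \nl(\Phi)<2^{m-1}-2^{m/2-1}-\frac m4+\frac32\log_2m.
\]
\end{proposition}
\begin{proof}
For $c\ne0$, let $b_c$ be the bent function within distance $j^2$ of $c\cdot\Phi$, and put $b_0:=0$. The function $b_c+b_{c'}+b_{c+c'}$ has degree at most $m/2$ and weight at most $3j^2<2^{m/2}$, so it vanishes. Thus $c\mapsto b_c$ is linear, and $b_c=c\cdot\Psi$ for a vectorial bent function $\Psi$. At a point where $\Phi\ne\Psi$, exactly $2^{l-1}$ components differ. The number of such points is therefore at most $(2^l-1)j^2/2^{l-1}<2j^2$. The last assertion follows by choosing $j$ as in Proposition~\ref{prop:balanced}.
\end{proof}

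In terms of codes, for even $m$ and $j$ satisfying~\eqref{eq:range}, there is no binary linear
\[
 \bigl[\,2^m,\ 3m/2+2,\ \geqslant2^{m-1}-2^{m/2-1}-j\,\bigr]
\]
code containing $\RM(1,m)$. Vectorial bent functions with $m/2$ outputs give such codes in dimension $3m/2+1$, already for $j=0$.

\end{document}
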